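# A Non-Asymptotic Framework for Majority Dynamics on Sparse Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Chan, O'Donnell, Tamuz and Tan conjectured that majority dynamics on $G(n,p)$, started from random opinions, reaches near-unanimity whenever $d=np\to\infty$. This is known when $d$ is a fixed power of $n$, where a bounded number of rounds suffices. We develop a state evolution that remains accurate for a growing number of rounds, as Li and Wei (2022) did for approximate message passing. We obtain two results, each holding with high probability:

1. For $d\ge n^{C/(\log\log n)^2}$, the initial majority takes over the whole graph. This proves the conjecture in a range of subpolynomial degrees.
2. When vertices update one at a time (zero-temperature Glauber dynamics), unanimity is reached for $d\ge C\log^2 n$, which is within a factor $O(\log n)$ of the connectivity threshold.

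## 1 Introduction

Majority dynamics is a basic model of opinion exchange, in which each vertex of a graph repeatedly adopts the opinion held by most of its neighbors. It arises in social learning, in distributed computing, and in physics as the Ising model at zero temperature. See Mossel and Tamuz (2017) for a survey.

### 1.1 Bounded vs. growing number of rounds

**The unanimity conjecture.** Let $G\sim G(n,p)$ and $d=np$. Benjamini et al. (2016, Conjecture 1.5) conjectured that if $d\to\infty$, then uniformly random initial opinions lead, with high probability, to agreement among all but $\varepsilon n$ vertices. They proved unanimity with probability at least $0.4$ for $d\ge C\sqrt n$. Fountoulakis et al. (2020) raised this probability to $1-\varepsilon$. Chakraborti et al. (2023) reached $d\ge Cn^{2/5}\log n$. The best result we know of is that of Goel and Sah (2026), who treat $d=n^{\delta}$ for fixed $\delta>0$.

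**Beyond polynomial degrees?** Two limitations remain.

(i) When $d=n^{o(1)}$, unanimity requires at least $\lfloor\log n/\log d\rfloor\to\infty$ rounds. An analysis of finitely many rounds cannot rule out that the process freezes first.

(ii) For updates made one vertex at a time, Gheissari et al. (2018) proved unanimity for constant $p$, and Häggström (2002) showed that it fails for bounded $d$. We know of no unanimity result from a uniform start in the sparse range.

This leads to the following question.

> *Does the majority rule reach unanimity on random graphs of degree $n^{o(1)}$?*

### 1.2 Majority dynamics as a spiked model

**The iteration.** Let $A$ be the adjacency matrix of $G$ and let $x_0\in\{\pm1\}^n$. The dynamics is
$$h_t=Ax_t,\qquad x_{t+1}=\operatorname{sgn}\big(h_t+\tfrac12x_t\big),\tag{1}$$
so ties preserve the current spin. We call $h_t(v)$ the field at $v$. The matrix $A$ is the rank-one signal $p\mathbf 1\mathbf 1^\top$ plus noise of norm $O(\sqrt d)$. Thus (1) is a nonlinear power iteration for a spiked matrix.

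**Pins and pushes.** Let $a,b$ be sequences in $\{-1,0,1\}$. To *pin* $v$ to $b$ is to impose $x_s(v)=b_s$ for all $s$; pinning to $0$ deletes $v$. To *push* $v$ by $a$ is to add $a_s$ to its field in (1). The trajectory is nondecreasing in $x_0$, in the pins and in the pushes.

For a history $b\in\{\pm1\}^{t+2}$ and $H\in\mathbb Z^{t+1}$, put
$$I_{b,a}(H)=\mathbf 1\big\{b_{s+1}=\operatorname{sgn}(H_s+a_s+b_s/2)\text{ for }0\le s\le t\big\}.$$
Induction on time gives the **pinning principle**. Suppose $v$ starts at $b_0$ and is pushed by $a$. Then $v$ has history $b$ if and only if $I_{b,a}(h_0(v),\dots,h_t(v))=1$, where the fields are computed with $v$ pinned to $b$. In that case the two systems agree through time $t+1$.

**State evolution.** For a nonnegative vector $q$ indexed by $\{\pm1\}^{t+1}$, take independent $N_c\sim\mathrm{Poi}(d\,q(c))$ and set
$$H[q]=\sum_cN_c\,c,\qquad\Psi_{b,a}(q)=\mathbb E\,I_{b,a}(H[q]).$$
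For a bias $\beta\in[0,1]$, define
$$q_0(b_0\mid a)=\frac{1+\beta b_0}2,\qquad q_{t+1}(b\mid a)=\frac{1+\beta b_0}{2}\,\Psi_{b,a}\big(q_t(\cdot\mid b)\big).\tag{2}$$
Consider a Galton–Watson tree with $\mathrm{Poi}(d)$ offspring and independent initial spins of mean $\beta$. By the pinning principle, $q_t(\cdot\mid a)$ is the law of the root's history $(X_0,\dots,X_t)$ when the root is pushed by $a$. Recursion (2) is the Poisson version of the cavity recursion of Kanoria and Montanari (2011). The predicted signal is $m_t(\beta)=\sum_bb_t\,q_t(b\mid0)$.

### 1.3 A preview of the main results

- **A decomposition with a small residual.** The fields at a vertex equal a sum of conditionally independent vectors plus a residual that is usually zero (Theorem 1).
- **State evolution for a growing horizon.** Its error grows by a factor of about $\sqrt d$ per round (Theorem 2). The signal grows at almost the same rate for $c(\log\log d)^2$ rounds (Theorem 3).
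- **Consequences.** We prove unanimity for $d\ge n^{C/(\log\log n)^2}$ under (1) (Theorem 4), and for $d\ge C\log^2n$ under single-vertex updates (Theorem 5).

The conjecture for (1) at smaller degrees remains open.

### 1.4 Other related works

The aim of a non-asymptotic state evolution comes from Li and Wei (2022). They write each message passing iterate as signal, independent noise and a residual. They then bound the residual by a one-step recursion that can be iterated many times. Their construction needs Gaussian noise. For (1) we obtain a decomposition of similar form by pinning. For single-vertex updates we condition on past queries, as they do.

Kanoria and Montanari (2011) proved growth of order $\sqrt d$ per round on regular trees, for a fixed number of rounds as $d\to\infty$. Our proof of Theorem 3 uses the energy function of Goles and Olivos (1980), in the stationary form of Benjamini et al. (2016). It also uses the antichain argument of Erdős (1945). Comparison of nearby initial conditions appears in Chakraborti et al. (2023). The final passage to unanimity by expansion is standard.

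### 1.5 Organization and notation

Section 2 states the general results and Section 3 their consequences. Section 4 proves the general results, and Section 5 lists open questions. The remaining proofs are in the appendices.

We write $\bar x=\frac1n\sum_vx(v)$ and $\kappa=\log n/\log d$. The symbols $+,-,0$ also denote constant sequences. The letters $C,c,C_i$ denote absolute positive constants, except where $c$ indexes a history. Throughout, $n$ is large, and "whp" means with probability $1-o(1)$.

## 2 A general recipe for a growing number of rounds

**Assumption 1.** $n^{C_\star/(\log\log n)^2}\le d\le n^{2/3}$, where $C_\star$ is a sufficiently large constant.

Under this assumption, $3/2\le\kappa\le4(\log\log d)^2/C_\star$. In particular, $e^{C\kappa^2}=d^{o(1)}$ for every constant $C$. In Theorems 1 and 2, $x_0$ is nonrandom and $\beta=\bar x_0\ge0$.

### 2.1 A decomposition of the fields

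**Theorem 1.** *Under Assumption 1, let $Z\subset[n]$ and $t\ge0$ satisfy $|Z|+2t\le2\kappa$. Let $v,v'\notin Z$ be distinct, and let $b$ be a sign sequence. For $u$ in $G^\circ=G-Z-\{v,v'\}$, let $y^u\in\{\pm1\}^{t+1}$ be the history of $u$ in $G^\circ$ when $u$ alone is pushed by $b$. Then, in $G-Z$ with $v$ pinned to $b$,*
$$\big(h_s(v)\big)_{s\le t}=p\sum_{u\in G^\circ}y^u+\sum_{u\in G^\circ}(A_{uv}-p)\,y^u+\xi,\qquad\mathbb P(\xi\ne0)\le5e^{C_1\kappa t}\,\frac{d^{1+t/2}}n.$$

The first term is the signal. The second is a sum of independent centered vectors given $G^\circ$. The push in $y^u$ accounts for the reaction of $u$ to $v$, which is the role of the Onsager term in message passing.

### 2.2 Non-asymptotic error bounds

**Theorem 2.** *Under Assumption 1, for all $t\le\kappa+1$,*
$$\mathbb E\big(\bar x_t-m_t(\beta)\big)^2\le e^{C_2\kappa(t+1)}\,\frac{d^{t-1/2}}n.$$

This horizon extends past the time at which neighborhoods in $G$ stop being trees.

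### 2.3 Growth of the signal

**Theorem 3.** *For all $T\ge1$, $d\ge e^{C_3T}$ and $\beta\in[0,1]$,*
$$m_T(\beta)\ge\exp\big(-e^{C_3\sqrt T}\big)\,\min\{\beta d^{T/2},1\}.$$

For $\beta\asymp n^{-1/2}$, this signal exceeds the error in Theorem 2 by a factor $d^{1/4-o(1)}$ until it saturates.

## 3 Consequences for two update rules

### 3.1 Synchronous updates

**Theorem 4.** *Suppose Assumption 1 holds.*

*(a) For every nonrandom $x_0$ with $\sum_vx_0(v)\ge\sqrt n\,d^{-1/5}$, whp all spins equal $+1$ after at most $2\kappa+4$ rounds. The probability bound is uniform in $x_0$.*

*(b) For uniformly random $x_0$, whp the dynamics becomes unanimous for the initial majority, at a time between $\lfloor\kappa\rfloor$ and $2\kappa+4$.*

Fountoulakis et al. (2020) cover $d\ge n^{2/3}$. Hence the conjecture holds for all $d\ge n^{C_\star/(\log\log n)^2}$.

### 3.2 Asynchronous updates

Now at each step one uniformly random vertex takes the sign of its field. Ties are resolved either by keeping the current spin or by a fair coin. The latter rule is zero-temperature Glauber dynamics.

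**Theorem 5.** *If $C\log^2n\le d\le n/2$ for a large constant $C$, and $x_0$ is uniformly random, then whp unanimity is reached within $3n\log n$ steps.*

For $d\le(1-\varepsilon)\log n$ there are whp isolated vertices of both signs. The condition on $d$ is therefore optimal up to a factor $O(\log n)$.

## 4 Main analysis

The standard facts (F1)–(F5) used below are stated in Appendix A.

### 4.1 Proof of Theorem 1

A *modification on $Z$* pins or pushes each vertex of $Z$ by a nonrandom sequence. The zero push is allowed.

Suppose $v$ is pinned to $b$ and $u$ is unmodified. Then the edge $uv$ has exactly the effect of pushing $u$ by $b$. Since $\mathbb P(u\not\sim v)\ge1/2$, every event $E$ concerning one or several such trajectories satisfies
$$\mathbb P(u\sim v,\ E)\le2p\;\mathbb P(E\text{ holds when }u\text{ is also pushed by }b).\tag{3}$$

The next lemma is proved in Appendix B.

**Lemma 1.** *Under Assumption 1, let $t\le\kappa$ and $|Z|+2t\le4\kappa$. Consider two modifications on $Z$ that differ only at one vertex $z$. For each $v\ne z$, the two histories of $v$ through time $t$ differ with probability at most $\gamma_t:=e^{C_1\kappa t}d^{t/2}/n$.*

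The residual $\xi$ vanishes unless $v\sim v'$, or some neighbor $u\in G^\circ$ of $v$ has a history other than $y^u$. Apply (3) to the latter event. We must then compare two systems in which $u$ is pushed by $b$. In one, $v$ is pinned to $b$ and $v'$ is free. In the other, both are deleted. Two applications of Lemma 1 give
$$\mathbb P(\xi\ne0)\le p+n\cdot2p\cdot2\gamma_t\le5d\gamma_t.\qquad\blacksquare$$

### 4.2 Proof of Theorem 2

**Step 1: stability of the state evolution map.**

**Lemma 2.** *For $d\ge1$, $\beta\ge0$ and every push $a$, we have $q_t(+\mid a)\ge\mu_t:=2^{-t-3}$.*

*Proof.* By monotonicity it suffices to treat $\beta=0$ and $a=-$. The root has an odd number of children with probability at least $1/4$. Fix such a tree and run the unpushed dynamics.

The events $\{X_0=1\}$ and $\{h_s(\text{root})\ge1\}$, $s<t$, are increasing in the initial spins. Each has probability $1/2$ by symmetry. By (F1), they all hold with probability at least $2^{-t-1}$. On their intersection, the root stays at $+1$ through time $t$ even under the push $-$. ∎

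**Lemma 3.** *For $q=q_t(\cdot\mid b)$ and every nonnegative $Q$,*
$$|\Psi_{b,a}(Q)-\Psi_{b,a}(q)|\le C(t+1)2^t\sqrt d\,\|Q-q\|_1.$$

*Proof.* The bound is trivial unless $\|Q-q\|_1\le\mu_t/2$. Couple $H[Q]$ and $H[q]$ so that they share $H^\circ=H[\min(Q,q)]$. They then have $R\sim\mathrm{Poi}(d\|Q-q\|_1)$ further terms in total, independent of $H^\circ$.

The two indicators can differ only if $R\ge1$ and $|H^\circ_s|\le R+1$ for some $s$. This allows at most $5R$ values of $H_s^\circ$. By Lemma 2, $H^\circ_s$ contains an independent Poisson summand of mean at least $d\mu_t/2$. By (F3), the probability is at most $C(t+1)\,\mathbb ER/\sqrt{d\mu_t}$. ∎

**Step 2: the empirical state.** Let $Q^Z_t(c\mid a)$ be $1/n$ times the number of $u\notin Z$ whose history in $G-Z$ is $c$ when $u$ alone is pushed by $a$. Define
$$\varepsilon_t^2=\max_{a,\ |Z|+2t\le2\kappa+2}\mathbb E\big\|Q^Z_t(\cdot\mid a)-q_t(\cdot\mid a)\big\|_1^2.$$
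Since $\bar x_t=\sum_cc_tQ_t^\emptyset(c\mid0)$, it suffices to prove
$$\varepsilon_t^2\le e^{C_2\kappa(t+1)}d^{t-1/2}/n.\tag{4}$$
This holds for $t=0$, because $\varepsilon_0\le4\kappa/n$.

**Step 3: the recursion.** Fix $a$, a history $b\in\{\pm1\}^{t+2}$, and $Z$ with $|Z|+2t\le2\kappa$. Put
$$\psi=\Psi_{b,a}(q_t(\cdot\mid b)),\qquad V_0=\{v\notin Z:x_0(v)=b_0\}.$$
Let $I_v$ be $I_{b,a}$ evaluated at the fields of $v$ in $G-Z$, with $v$ pinned to $b$. The pinning principle gives
$$Q^Z_{t+1}(b\mid a)-q_{t+1}(b\mid a)=\frac1n\sum_{v\in V_0}(I_v-\psi)+O(\kappa/n).\tag{5}$$

For distinct $v,v'\in V_0$, use the notation of Theorem 1. Set $\tilde I_v=I_{b,a}\big(\sum_{u\in G^\circ}A_{uv}y^u\big)$, and define $\tilde I_{v'}$ likewise. Then
$$\mathbb P(I_v\ne\tilde I_v)\le r_t:=Ce^{C_1\kappa t}d^{t+1/2}/n.$$
For $t\ge1$ this follows from Theorem 1. For $t=0$, a discrepancy requires both $v\sim v'$ and the independent event $|\sum_uA_{uv}y^u|\le2$. By (F3) this has probability at most $Cp/\sqrt d$.

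Given $G^\circ$, the variables $\tilde I_v$ and $\tilde I_{v'}$ are independent with a common mean $\tilde\psi$. Hence
$$\mathbb E(I_v-\psi)(I_{v'}-\psi)\le\mathbb E(\tilde\psi-\psi)^2+2r_t.$$

Write $Q=Q_t^{Z\cup\{v,v'\}}(\cdot\mid b)$. Given $G^\circ$, the numbers of neighbors $u$ of $v$ with $y^u=c$ are independent $\mathrm{Bin}(nQ(c),p)$ variables. By (F3), $|\tilde\psi-\Psi_{b,a}(Q)|\le2^{t+1}p$. Lemma 3 bounds $|\Psi_{b,a}(Q)-\psi|$.

Square (5) and apply Cauchy–Schwarz over the $2^{t+2}$ histories $b$. This yields
$$\varepsilon_{t+1}^2\le C4^t\Big[(t+1)^24^t\,d\,\varepsilon_t^2+4^tp^2+r_t+\kappa^2/n\Big].$$
We have $t\le\kappa$, and $p^2\le\sqrt d/n$ because $d\le n^{2/3}$. So (4) follows by induction when $C_2$ is large. ∎

### 4.3 Proof of Theorem 3

We count paths along which one initial spin determines the spin of the root. Each vertex on such a path must have a tied field at the right moment. We produce these ties among vertices that have never changed sign.

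In Steps 1–3, fix $t\ge0$ with $d\ge e^{C_3(t+1)}$. We display the bias as a superscript. Let $\rho(q,q')=\|\sqrt q-\sqrt{q'}\|_2$ be the Hellinger distance. It dominates total variation and contracts under mappings. Its square is subadditive for products and is at most the $\chi^2$-divergence.

**Step 1: a constant push is hard to detect.** We claim that
$$q^0_t(+\mid-)\ge\mu\quad\Longrightarrow\quad\rho\big(q^0_t(\cdot\mid\pm),\,q^0_t(\cdot\mid0)\big)\le(d\mu)^{-1/2}.\tag{6}$$

Count the children of the root that stay at $+1$ through time $t$ when their subtree is run with push $-$. They stay at $+1$ whatever the root does. Their number $N$ is Poisson with mean $\lambda\ge d\mu$. It is independent of the other children and of $X_0$.

Pushing the root by $+$ amounts to replacing $N$ by $N+1$. The $\chi^2$-divergence of this change is $\mathbb E(N/\lambda-1)^2=1/\lambda$. This proves (6) for the push $+$, and the push $-$ follows by symmetry.

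**Step 2: many vertices never change sign.** We improve Lemma 2 to
$$q_t^0(+\mid-)\ge\mu:=4^{-3-20\sqrt t}.\tag{7}$$
This is trivial for $t=0$, so let $t\ge1$. Take $\beta=0$ and no push, and write $h_s$ for the field at the root.

*(a) Anticoncentration.* Fix $s\le t$. For a child whose subtree has initial spins $\omega$, let $Y^a(\omega)$ be its spin at time $s$ when the subtree is run with push $a$.

Given the tree, $Y^0$ is increasing and odd. By (F1), the law of $\omega$ given $Y^0=1$ dominates its law given $Y^0=-1$. We may therefore couple samples $\omega^+\ge\omega^-$ of these two laws. Generate $\omega$ by choosing between them with a fair sign, independently for each child.

Call a child *robust* if $Y^-(\omega^+)=1$ and $Y^+(\omega^-)=-1$. By monotonicity, Lemma 2 and (6), a child fails to be robust with probability at most
$$2\,\mathbb P(Y^-\ne Y^0)+2\,\mathbb P(Y^+\ne Y^0)\le4(d\mu_t)^{-1/2}\le\tfrac12.$$
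So the number $R$ of robust children is Poisson with mean at least $d/2$.

Condition on everything except their fair signs. Raising one of these signs raises that child's spin at time $s$ and lowers no spin. Thus every level set of $h_s$ is an antichain in $\{\pm1\}^R$. By Sperner's theorem, its probability is at most $2^{-R}\binom R{\lfloor R/2\rfloor}\le(R+1)^{-1/2}$. Averaging gives
$$\max_j\mathbb P(h_s=j)\le\sqrt{2/d}.\tag{8}$$

*(b) Energy.* Let $e_s=\mathbb E|h_s|=\mathbb E[X_{s+1}h_s]$. Mass transport (F5) gives $\mathbb E[X_sh_{s-1}]=\mathbb E[X_{s-1}h_s]$. Therefore
$$e_s-e_{s-1}=2\,\mathbb E\big[|h_s|\,\mathbf 1\{X_{s+1}\ne X_{s-1}\}\big].\tag{9}$$

We also have $e_s\le10\sqrt d$. To see this, run (1) from uniform spins on $G(N,d/N)$, with $d,s$ fixed and $N\to\infty$. By Bernstein's inequality and a union bound, whp $x^\top(A-\mathbb EA)y\le10N\sqrt d$ for all $4^N$ pairs of sign vectors. By (F5), $\bar x_s\to0$ in probability. Hence whp
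$$\frac1N\sum_v|h_s(v)|=\frac1Nx_{s+1}^\top Ax_s\le10\sqrt d+o(1).$$
Now apply (F5) to $\min(|h_s|,M)$ and let $M\to\infty$.

Put $r=\sqrt{d/t}\ge1$, and split according to whether $|h_s|\le r$. Then (8) and (9) give
$$\sum_{s=1}^{t-1}\mathbb P(X_{s+1}\ne X_{s-1})\le t(2r+1)\sqrt{2/d}+\frac{10\sqrt d}{2r}\le10\sqrt t.\tag{10}$$

*(c) Blocks.* Let $F$ be the sum in (10), computed conditionally on the tree. Greedily divide the even times in $[0,t]$ into consecutive blocks, so that the conditional probabilities of a change inside each block sum to at most $1/2$. Do the same for the odd times. This produces at most $2+2F$ blocks.

By symmetry, the root equals $+1$ throughout a given block with conditional probability at least $1/4$. By (F1) and Jensen's inequality,
$$q_t^0(+\mid0)\ge\mathbb E\,4^{-2-2F}\ge4^{-2-20\sqrt t}.$$
By Lemma 2 and (6), the push $-$ changes this probability by at most $(d\mu_t)^{-1/2}$. This proves (7) for large $C_3$.

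**Step 3: ties occur with sufficient probability.** Let $0\le\beta\le d^{-(t+1)/2}$, $q=q_t^\beta(\cdot\mid+)$ and $H=H[q]$. We claim that for $j\in\{0,-1\}$,
$$\mathbb P\big(H_s\ge H_t\text{ for all }s<t,\ H_t=j\big)\ge d^{-1/2}\exp\big(-2000(t+1)/\mu^2\big).\tag{11}$$

The root's history depends on at most $2d^t$ initial spins in expectation. Hence $\rho(q,q^0_t(\cdot\mid+))^2\le2d^t\beta^2\le2/d$. By (6) and (7), $q$ is within Hellinger distance $3(d\mu)^{-1/2}$ of the sign-symmetric law $q_t^0(\cdot\mid0)$. For any set $E$ of histories, the rates $\lambda=d\,q(E)$ and $\lambda'=d\,q(-E)$ consequently satisfy
$$|\lambda-\lambda'|\le12\sqrt{\max(\lambda,\lambda')/\mu}.\tag{12}$$

Take $E=\{c:c_s=1,\ c_t=-1\}$. Then $H_s-H_t=2(P-P')$, where $P,P'$ are independent Poisson variables with means $\lambda,\lambda'$. If $\lambda\ge\lambda'$, then $\mathbb P(P\ge P')\ge1/2$. Otherwise, change the mean of $P'$ to $\lambda$. The likelihood ratio has second moment $e^{(\lambda-\lambda')^2/\lambda'}$, so Cauchy–Schwarz and (12) give
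$$\mathbb P(H_s\ge H_t)\ge\tfrac14e^{-144/\mu}\ge e^{-146/\mu}.$$

Every difference $H_s-H_t=\sum_cN_c(c_s-c_t)$ is nondecreasing in the $N_c$ with $c_t=-1$, and nonincreasing in those with $c_t=1$. By (F1), the event $\mathcal A=\{H_s\ge H_t\text{ for all }s<t\}$ has probability at least $\theta=e^{-146t/\mu}$.

The event $\mathcal A$ does not involve $N_+$, the count of the all-plus history. Its mean $\lambda_+$ lies in $[d\mu,d]$ by (7) and monotonicity. We use $N_+$ to set the value of $H_t$.

Write $H_t=N_++H'$. By (12), $|\mathbb EH_t|\le12\sqrt{d/\mu}$. The Chernoff bound gives $\mathbb P(|H'-\mathbb EH'|>u\sqrt d)\le2e^{-u^2/4}$ for $u\le2\sqrt d$. Take $u^2=4\log(4/\theta)$. With probability at least $\theta/2$, the event $\mathcal A$ holds and the integer $k=j-H'$ satisfies
$$|k-\lambda_+|\le40\sqrt{(t+1)d/\mu}\le\lambda_+/2.$$
For such $k$, Stirling's formula gives
$$\mathbb P(N_+=k)\ge\frac{e^{-(k-\lambda_+)^2/\lambda_+}}{4\sqrt d}\ge\frac{e^{-1600(t+1)/\mu^2}}{4\sqrt d}.$$
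Since $N_+$ is independent of the other counts, (11) follows.

**Step 4: counting pivotal paths.** Push the root by a constant $a\in\{0,1\}$. Call a vertex $i$ at depth $t$ *decisive* if $X_0=\dots=X_{t-1}=1$ and $X_t=x_0(i)$, for both values of $x_0(i)$. Let $\nu_t(a)$ be the expected number of decisive vertices. Then $\nu_0(a)=1$.

By the Mecke formula, $\nu_{t+1}(a)$ is $d$ times the expected number of decisive vertices in the subtree of one extra, independent child. Consider three conditions, which concern independent data:

- the root starts at $+1$;
- the other children, run with push $+$, have histories summing to $H$, with $H_s\ge H_t=-a$ for all $s<t$;
- the vertex $i$ is decisive in the extra child's subtree under push $+$.

Under these conditions, the root's field plus its push is at least $1$ before time $t$, and equals $x_0(i)$ at time $t$. So $i$ is decisive for the root. By (11),
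$$\nu_{t+1}(a)\ge\tfrac12\sqrt d\,\exp\big(-2000(t+1)4^{6+40\sqrt t}\big)\,\nu_t(1).$$

For $\beta\le d^{-T/2}$ this applies to every $t<T$. Hence $\nu_T(0)\ge d^{T/2}\exp(-e^{C_3\sqrt T})$ when $C_3$ is large.

By Russo's formula, $m_T'(\beta)$ is the expected number of pivotal initial spins, so it is at least $\nu_T(0)$. Integrate from $m_T(0)=0$. For $\beta>d^{-T/2}$, use monotonicity. ∎

## 5 Discussion

We have followed majority dynamics for a growing number of rounds by separating its fields into signal, independent noise and a residual. Several questions remain.

- The range in Theorem 4 is limited by the estimate (7). A lower bound that is polynomial in $1/t$ would extend our argument to $d\ge\exp((\log n)^{1-c})$. We have not proved such a bound.
- Theorem 4 determines the time to unanimity only up to a factor of about two.
- Theorem 5 does not identify the winner, and it leaves open the degrees between $\log n$ and $\log^2n$.

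## Appendix A. Preliminaries

**(F1)** Increasing events of independent real variables are positively correlated (Harris, 1960). Stochastically ordered laws on a finite partially ordered set admit an ordered coupling (Strassen, 1965).

**(F2)** Let $\Sigma$ be a sum of $n$ indicators that are functions of independent variables. If each variable affects at most $k$ indicators, then $\mathbb P(\Sigma\le\mathbb E\Sigma-\epsilon n)\le e^{-2\epsilon^2n/k}$ (Gavinsky et al., 2015).

**(F3)** For $p\le1/2$, the atoms of $\mathrm{Bin}(m,p)$ and $\mathrm{Poi}(mp)$ are at most $C/\sqrt{mp}$. The total variation distance between these laws is at most $p$ (Barbour and Hall, 1984). We also use the local limit theorem in the following form. For fixed $M$, a difference of two independent binomials with large variance $\sigma^2$ gives mass at least $c_M/\sigma$ to each integer within $M\sigma$ of its mean.

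**(F4)** If $d\ge C\log n$, then whp $\|A-p\mathbf 1\mathbf 1^\top\|\le C_0\sqrt d$, with $C_0\ge1$ (Lei and Rinaldo, 2015). By the Chernoff bound, whp all degrees also lie in $[0.8d,2d]$.

**(F5)** The Poisson Galton–Watson tree with independent spins satisfies the mass transport principle: $\mathbb E\sum_{u\sim o}f(o,u)=\mathbb E\sum_{u\sim o}f(u,o)$ for bounded isomorphism-invariant $f$, where $o$ is the root. For fixed $d$, vertex averages of bounded local functions on $G(N,d/N)$ with independent spins converge in probability to their expectations on this tree. See Aldous and Lyons (2007) and van der Hofstad (2024).

**Lemma 4.** *On the event in (F4), let $x\in\{\pm1\}^n$ have $\bar x>0$. Put $B=\{v:x(v)=-1\}$ and $B'=\{v:(Ax)(v)\le0\}$. Then:*

*(a) $|B'|\le C_0^2n/(d\bar x^2)$;*

*(b) if $|B|\le n/10$, then $|B'|\le12C_0^2|B|/d$.*

*Proof.* Let $W=A-p\mathbf 1\mathbf 1^\top$. On $B'$ we have $Wx\le-d\bar x$, while $\|Wx\|_2^2\le C_0^2dn$. This gives (a). Each vertex of $B'$ has at least $0.4d$ neighbors in $B$. So in case (b), $W\mathbf 1_B\ge0.3d$ on $B'$, while $\|W\mathbf 1_B\|_2^2\le C_0^2d|B|$. ∎

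## Appendix B. Proof of Lemma 1

We first find edges at a pinned vertex on which the trajectory does not depend.

**Lemma 5.** *Under Assumption 1, let $\bar x_0\ge0$, $t\le\kappa-1$, $|Z|\le4\kappa$ and $v\in Z$. There is a random set $S\subset[n]\setminus Z$ with the following properties. Here $\mathcal G$ is generated by $S$ and all edge indicators other than those between $v$ and $S$.*

*(i) Under every modification on $Z$ that pins $v$, the trajectory through time $t$ is $\mathcal G$-measurable and equals $+1$ on $S$.*

*(ii) Given $\mathcal G$, the number $N_S$ of neighbors of $v$ in $S$ is $\mathrm{Bin}(|S|,p)$.*

*(iii) $\mathbb P(|S|<2^{-t-6}n)\le n^{-2}$.*

*Proof.* Let $x^-$ be the trajectory with all of $Z$ pinned to $-1$. It lies below the trajectory of every modification on $Z$. Define
$$S=\Big\{w\notin Z:\ x_0(w)=1,\ \sum_{u\sim w,\ u\ne v}x^-_s(u)\ge1\text{ for all }s<t\Big\}.$$

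Change the edges between $v$ and $S$ arbitrarily. By induction on time, every trajectory in (i) is unchanged through time $t$. Indeed, each $w\in S$ has a nonnegative field and stays at $+1$, and every other unpinned vertex keeps its neighborhood.

In particular, $x^-$ and $S$ are unchanged. Each atom of $\mathcal G$ therefore contains all choices of the edges between $v$ and $S$. This proves (i) and (ii).

For (iii), consider the unmodified dynamics. Let $S_0$ be the set of vertices $w$ with $x_0(w)=1$ and $h_s(w)\ge1$ for all $s<t$. Every vertex of $S_0$ at distance more than $t$ from $Z$ belongs to $S$.

With probability at least $1-n^{-4}$, all degrees are at most $2d$ and at least $n/5$ of them are odd. For the latter claim, condition on the edges within the first half of the vertices. The parities of their degrees are then independent and nearly uniform.

Fix such a graph. Its balls of radius $t$ have at most $(3d)^t\le3^tn/d$ vertices. If $x_0$ is uniform, then $\mathbb E|S_0|\ge2^{-t-1}n/5$, as in Lemma 2. Applying (F2) and averaging over the graph gives, for uniform $x_0$,
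$$\mathbb P\big(|S_0|<2^{-t-5}n\big)\le n^{-4}+\exp(-c\,12^{-t}d)\le n^{-3}.\tag{13}$$

For nonrandom $x_0$, this probability depends only on $\bar x_0$ and is nonincreasing in it. It is therefore at most $2n^{-3}$ when $\bar x_0\ge0$. Finally, when all degrees are at most $2d$, at most $4\kappa3^tn/d=o(2^{-t}n)$ vertices lie within distance $t$ of $Z$. ∎

We now prove Lemma 1 by induction on $t$. It is trivial if $t=0$ or if $v$ is pinned. Otherwise $v$ is pushed by some $a$, possibly zero.

Suppose the two histories of $v$ first differ at time $s+1\le t$, after a common history $b=(b_0,\dots,b_s)$. Pin $v$ to $b$ in both systems, and let $h,h'$ be its fields at time $s$. By the pinning principle,
$$\operatorname{sgn}(h+a_s+b_s/2)\ne\operatorname{sgn}(h'+a_s+b_s/2).\tag{14}$$

Apply Lemma 5 to $Z\cup\{v\}$ and time $s$. Both $h-N_S$ and $h'-N_S$ are $\mathcal G$-measurable. Given $\mathcal G$, the event (14) holds for at most $|h-h'|$ values of $N_S$. By (F3), its probability is at most
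$$C2^{s/2}d^{-1/2}\,\mathbb E|h-h'|+n^{-2}.$$

Now $|h-h'|$ is at most twice the number of neighbors of $v$ whose spins differ at time $s$. A vertex of $Z$ is such a neighbor with probability at most $p$. For $u\notin Z\cup\{v\}$, the probability is at most $2p\gamma_s$, by (3) and the induction hypothesis for $Z\cup\{u,v\}$. Thus
$$\mathbb E|h-h'|\le8\kappa p+4d\gamma_s\le12\kappa d\gamma_s.$$

Summing over $s<t$ and $b$ bounds the required probability by $C\kappa4^t\sqrt d\,\gamma_{t-1}$. This is at most $\gamma_t$ when $C_1$ is large. ∎

## Appendix C. Synchronous updates: proof of Theorem 4

Put $\beta_*=n^{-1/2}d^{-1/5}$, so that $\bar x_0\ge\beta_*$ in part (a). Let $T$ be the least integer for which $\alpha:=\beta_*d^{T/2}\ge d^{-0.49}$. Then $\alpha\le d^{0.01}$ and $1\le T\le\kappa+1/2$.

For large $C_\star$, Assumption 1 gives $e^{C_3\sqrt T}\le\sqrt{\log d}$ and $d\ge e^{C_3T}$. Theorems 3 and 2 then yield
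$$m_T(\bar x_0)\ge d^{-o(1)}\min\{\alpha,1\}\ge\alpha\,d^{-0.01-o(1)},\qquad\big\|\bar x_T-m_T(\bar x_0)\big\|_{L^2}\le\alpha\,d^{-0.05+o(1)}.$$
By Chebyshev's inequality, whp $\bar x_T\ge m_T(\bar x_0)/2\ge d^{-0.49-o(1)}$.

By Lemma 4(a), at most $n/10$ spins are negative at time $T+1$. By Lemma 4(b), each further round multiplies their number by at most $12C_0^2/d$. None remain after $\lfloor\kappa\rfloor+2$ further rounds, since $(12C_0^2)^{\kappa+2}<d$. This proves (a).

For uniform $x_0$, whp $|\sum_vx_0(v)|\ge\sqrt n\,d^{-1/5}$. So (a) and symmetry give the winner and the upper bound in (b). By (13) and symmetry, whp both signs are still present at time $\lfloor\kappa\rfloor-1$. This gives the lower bound. ∎

## Appendix D. Asynchronous updates: proof of Theorem 5

Put $m_*=10C_0/\sqrt d$ and $N=\lfloor n/10\rfloor$. Say that a run *stalls* if $|\bar x|<2m_*$ at all steps $0,\dots,N$.

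**Step 1: a run that does not stall becomes unanimous.** Work on the event in (F4). While $\bar x\ge m_*$, Lemma 4 gives $|B'|\le|B|/10$. The next step therefore decreases $|B|$ with probability at least $0.9|B|/n$, and increases it with probability at most $0.1|B|/n$.

Until $\bar x$ drops below $m_*$, the process $9^{|B|}$ is thus a supermartingale, and $|B|$ contracts in conditional expectation by a factor $1-0.8/n$ per step. Starting from $\bar x\ge2m_*$, such a drop has probability at most $9^{-nm_*/2}=o(1)$. So whp $B$ is empty after $2n\log n$ further steps. The case $\bar x\le-2m_*$ is symmetric.

**Step 2: reduction to two ordered runs.** We will prove the following claim.

*Let $x_0\le x_0'$ be nonrandom, with $|\bar x_0|\le1/10$. Suppose they differ on a set $D_0$ with $n^{1/5}\le|D_0|\le\sqrt n$. Run both with the same graph, selected vertices and coins. Then both runs stall with probability $o(1)$, uniformly in $x_0,x_0'$.*

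To deduce the theorem, fix $L$ and take independent uniform variables $\zeta_v\in[0,1]$. For $1\le i\le L$, set $x_0^{(i)}(v)=1$ exactly when $\zeta_v\le\frac12+in^{-3/4}$. Each $x_0^{(i)}$ is within $o(1)$ of uniform in total variation. Whp every pair satisfies the hypotheses of the claim.

Hence whp at most one of the $L$ runs stalls. A uniform start therefore stalls with probability at most $1/L+o(1)$, and $L$ is arbitrary.

**Step 3: decomposing the field at a first update.** Condition on the selected vertices $v_1,\dots,v_N$ and on the coins. Call step $k$ *single* if $v_k\notin D_0$ and $v_k$ occurs only once in this list. Whp there are at least $n/20$ single steps, and some vertex of $D_0$ is never selected. Assume both.

Let $F_k^\pm$ be the set of vertices outside $U_k=D_0\cup\{v_1,\dots,v_k\}$ with initial spin $\pm1$. Each of these two sets has at least $n/3$ elements. Let $\mathcal F_k$ record the edges inside $U_k$, and the numbers of neighbors that each $u\in U_k$ has in $F_k^+$ and in $F_k^-$. This is a filtration, and both runs are adapted to it.

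Consider a single step $k$. Write $v=v_k$ and $U=U_{k-1}$, and let $F$ be whichever of $F^\pm_{k-1}$ contains $v$. Given $\mathcal F_{k-1}$, the edges at $v$ are independent. For $u\in U$, the edge $uv$ has probability $p_u=(A\mathbf 1_F)(u)/|F|$. Every other edge at $v$ has probability $p_u=p$.

If $x$ is the current state of the lower run, its field at $v$ is
$$h=d\bar x+\sum_{u\ne v}(A_{uv}-p_u)x(u)+\xi,\qquad\xi=\sum_{u\in U}(p_u-p)x(u)-p\,x(v).$$
Call the step *good* if the following $\mathcal F_{k-1}$-measurable conditions hold:

1. both runs currently have $|\bar x|<2m_*$;
2. $p/2\le p_u\le2p$ for all $u\in U$;
3. $|\xi|\le3C_0\sqrt d$.

By the Chernoff bound, whp condition 2 holds at all single steps. Condition 3 follows from (F4), because the sum in $\xi$ equals $\mathbf 1_F^\top(A-p\mathbf 1\mathbf 1^\top)(x\mathbf 1_U)/|F|$. It thus suffices to show that all single steps are good with probability $o(1)$.

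**Step 4: the disagreement grows.** Let $D$ consist of the never-selected vertices of $D_0$, together with the vertices of earlier single steps at which the two runs disagree. These disagreements last through step $N$. At a good step, $|D|\le2nm_*$.

Fix a good step and condition on $\mathcal F_{k-1}$. Let $R$ be the number of neighbors of $v$ in $D$. Then
$$p|D|/2\le\mathbb ER\le40C_0\sqrt d.$$
The field of the upper run is at least $h+2R$. So $v$ joins $D$ whenever $-R\le h\le-1$.

Write $h=g+g'$, where $g=\sum_{u\in U}A_{uv}x(u)$. The variable $g'$ is a difference of independent binomials with variance of order $d$, and it is independent of $(g,R)$. Define
$$\mathcal E=\{R\le M\sqrt d,\ |g-\mathbb Eg|\le M\sqrt d\}.$$
For a large constant $M$, Markov's and Chebyshev's inequalities give $\mathbb P(\mathcal E\mid A_{uv}=1)\ge1/2$ for every $u\in D$. Hence $\mathbb E[R\mathbf 1_{\mathcal E}]\ge p|D|/4$.

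Since $|\mathbb Eh|\le23C_0\sqrt d$, on $\mathcal E$ each of the $R$ favorable values of $g'$ lies within $O(\sqrt d)$ of $\mathbb Eg'$. By (F3),
$$\mathbb P(v\text{ joins }D\mid\mathcal F_{k-1})\ge\frac{c\,p|D|}{\sqrt d}=\frac{c\sqrt d\,|D|}n.$$

Each good step therefore multiplies $1/|D|$ by at most $1-c\sqrt d/(2n)$ in conditional expectation. Since $1\le|D|\le n$ throughout,
$$\mathbb P(\text{all single steps are good})\le n\Big(1-\frac{c\sqrt d}{2n}\Big)^{n/20}\le n\,e^{-c\sqrt d/40}.$$
This is $o(1)$ when $d\ge C\log^2n$, which proves the claim. ∎
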